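# Can a slowly driven sandpile have the waiting times and the intermittency of a turbulent signal?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Power-law waiting times between bursts and scale-dependent distributions of increments have been proposed as two properties that separate turbulence from Self-Organized Criticality (SOC). We prove that the Bak–Tang–Wiesenfeld sandpile on the complete graph has both, under infinitely slow and uncorrelated driving. The waiting times follow a power law with exponent $7/4$, and the height of a single site has structure function exponents $\min(p/2,1/4)$. For a drive with Hurst exponent $H$ the exponents are $2-H/2$ and $H\min(p,1/2)$. Analysed through its raw sequence of avalanche sizes, the same pile with uncorrelated drive has exponentially bounded waiting times and collapsing distributions. The outcome of the two tests thus depends on the observable, and cannot by itself exclude SOC.

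&nbsp;

Bursts of all sizes appear in turbulent fluids and plasmas, and also in sandpile automata [1,2]. This resemblance made SOC a candidate description of turbulence, in competition with shell models of the energy cascade. Two tests have been used to decide between them. One examines the waiting time distribution (WTD) between bursts [3]. The other asks whether the probability distributions (pdfs) of increments at different lags collapse when rescaled by their standard deviations.

Carbone *et al.* [4] found power-law WTDs and no collapse in turbulent records and in a shell model. The sandpiles they simulated always gave collapse, and gave a power-law WTD only under strong driving. They concluded that these SOC models do not mimic turbulence.

Later simulations recovered turbulent features by adding further ingredients. These include correlations in the drive [5,6], the decomposition of avalanches into waves [7], and thresholds that cut one avalanche into many bursts [8]. For the last mechanism, random walk models give exact laws [9]. Correlations between avalanches have also been observed under a featureless drive [10]. The closest result to ours is that of Sattin and Baiesi [11], whose pile passes both tests numerically when the deposition point performs a random walk. We know of no sandpile for which both properties have been proved.

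Here we give such a proof for the original toppling rule, with instantaneous avalanches and without need for correlations in the drive. The starting point is that the turbulent records in [4] are values of a field at one point, while the sandpile records are total dissipated energies. We therefore place a probe at one site of the pile.

The model is the mean-field sandpile of Janowsky and Laberge [12]. It has $n$ sites with stable heights $h_i\in\{0,\dots,n-1\}$, and we put $N=n+1$. A site with $h_i\ge n$ topples, giving one grain to every other site and losing one grain from the system. No site topples twice in an avalanche, so the number of topplings $s$ is at most $n$. The pile relaxes completely after each added grain.

The time unit is one added grain per site, on average. Site $i$ receives $\Pi_i(t)$ grains in $(0,t]$. The $\Pi_i$ are independent copies of a simple stationary point process $\Pi$ of unit rate, whose law does not depend on $n$. We assume that, for some $H\in(0,1]$ and $\kappa>0$,

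$$
\begin{aligned}
&\langle|\Pi(t)-t|^q\rangle\le C_q\,t^{qH} &&\text{for all } q\ge1,\ t\ge1,\\
&P\big(\pm(\Pi(t)-t)\ge\kappa t^H\big)\ge\kappa &&\text{for both signs and all large } t .
\end{aligned}\tag{1}
$$

The main case is the Poisson process, with $H=1/2$. This is the usual deposition on independent, uniformly chosen sites. Poisson processes with frozen random rates, uniform in $[1/2,3/2]$, have $H=1$; averages then include the rates. The pile starts from the uniform law on recurrent configurations, independently of the drive. Each addition permutes these configurations [2], so the process is stationary.

The increments of the probe are $\delta h_\tau=h_1(\tau)-h_1(0)$. Given a threshold $r$, we consider two kinds of burst:

- A *local burst* is a jump of $h_1$ of modulus greater than $r$.
- A *global burst* is an avalanche with $r<s<N-r$.

Each toppled site suffers a net loss of $N-s$ grains in the avalanche. A global burst is therefore an avalanche whose eroded volume $s(N-s)$ exceeds $r(N-r)$. We write $\Delta t$ for the interval from a typical burst to the next of the same kind, that is, we use the Palm distribution. Constants $c,C$, and those implicit in $\asymp$, depend only on the law of $\Pi$ and on the order of a moment, never on $N$, $r$ or the time.

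**Theorem.** *Let $1\le r\le N/30$.*

*(i) For both kinds of burst,*

$$
P(\Delta t>t)\asymp t^{-1+H/2},\qquad 1\le t\le (cr)^{1/H}. \tag{2}
$$

*(ii) There is a constant $\tau_0$ such that*

$$
P(|\delta h_\tau|>r)\asymp(\tau^H/r)^{1/2},\qquad \tau_0\le\tau\le(cr)^{1/H}. \tag{3}
$$

*For $\tau_0\le\tau\le(cN)^{1/H}$,*

$$
\langle|\delta h_\tau|^p\rangle\asymp
\begin{cases}
\tau^{pH}, & 0<p<1/2,\\
\tau^{H/2}\log(N/\tau^H), & p=1/2,\\
\tau^{H/2}N^{p-1/2}, & p>1/2.
\end{cases}\tag{4}
$$

*(iii) Let the drive be Poissonian, and let $s_k\ge0$ be the number of topplings caused by the $k$-th grain. The interval between successive avalanches of arbitrary size exceeds $t$ with probability at most $e^{-t}$. Uniformly in the lag $m\ge1$ and in $0\le x<n$,*

$$
P(|s_{k+m}-s_k|>x)=2P(s_k>x)\,\big[1+O(n^{-1}\log n)\big]. \tag{5}
$$

By (2), the logarithmically binned WTD behaves as $\Delta t^{-\beta}$ with $\beta=2-H/2$. By (4), the structure function exponents are $\zeta_p=H\min(p,1/2)$, and the flatness is

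$$
\langle\delta h_\tau^4\rangle/\langle\delta h_\tau^2\rangle^2\asymp(N/\tau^H)^{1/2}.
$$

It is of order one at the largest lags and grows as a power when $\tau$ decreases, so the rescaled pdfs do not collapse. For uncorrelated driving, $\beta=7/4$ and the flatness is of order $N^{1/2}\tau^{-1/4}$. With $r$ proportional to $N$, both laws extend up to order $n^3$ added grains, which is the relaxation time of the pile [13]. Part (iii) shows that the sandpile protocol of [4] would classify this same pile as non-turbulent.

We begin the proof by representing the pile as particles on a ring, following [12] and Pollak's circle argument for parking functions [14]. Put $y_i=n-h_i$. A configuration is recurrent exactly when, for each $k\le n$, at least $k$ of the $y_i$ are at most $k$ [12,15].

Place $n$ particles at independent uniform positions $z_i(0)$ on $\mathbb Z/N\mathbb Z$, and move them according to

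$$
z_i(u)=z_i(0)+\xi_i(u),\qquad \xi_i(u)=\lfloor u\rfloor-\Pi_i(u).
$$

Repeat the ring periodically along $\mathbb Z$, and let $\eta(x)$ be the initial number of particles at $x$. Define a walk $S$ by $S(0)=0$ and $S(x)-S(x-1)=\eta(x)-1$. Let $J_u(x)$ be the net number of crossings from $x+1$ to $x$ up to time $u$. The *landscape*

$$
F_u(x)=S(x)+x/N+J_u(x)
$$

is periodic in $x$, and

$$
F_u(x+k)-F_u(x)=\#\{\text{particles in }(x,x+k]\text{ at time }u\}-k+k/N .
$$

For $1\le k\le n$ this difference never vanishes, and it is positive exactly when the count is at least $k$. So $F_u$ has a unique minimum point $V_u$ on the ring. It is the only site for which the numbers $y_i\equiv z_i(u)-V_u$ form a recurrent configuration, and this configuration is uniformly distributed.

A grain lowers one $y_i$ by one, while a toppling lowers all of them by one modulo $N$. Hence the sandpile is given at all times by

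$$
n-h_i(u)\equiv z_i(u)-V_u \pmod N . \tag{6}
$$

The minimum point advances by $s$ in an avalanche of size $s$, and by one at integer times.

Let $\pi(k)=e^{-k}k^{k-1}/k!\asymp k^{-3/2}$. This is the law of the first passage time to $-1$ of a walk whose steps are Poisson(1) variables minus one. By Eqs. (8) and (9) of [12], an added grain starts an avalanche with probability $2/N$, and an avalanche of size $s\ge1$ with probability $\nu(s)/n$, where

$$
\nu(s)=\frac{\pi(s)\,\pi(N-s)}{\pi(N)}\asymp\min(s,N-s)^{-3/2}. \tag{7}
$$

The configuration met by a grain is uniform whatever the drive, so $\nu(s)$ is the rate of such avalanches. Site 1 escapes toppling with probability $1-s/n$, and then gains $s$ grains. Otherwise its height changes by at most $N-s$. Summing (7), both kinds of burst have rate $\rho\asymp r^{-1/2}$.

Part (iii) now follows quickly. A recurrent configuration always has a site of height $n-1$, so avalanches start at rate at least one. Except with probability $N/\lceil\log n\rceil!=O(n^{-3})$, at most $\log n$ sites have this height. Therefore

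$$
P(s_k>0,\ s_{k+m}>0)=O(n^{-2}\log n).
$$

Outside this event, $|s_{k+m}-s_k|$ is the larger of the two sizes. Since $P(s_k>x)\ge\nu(n)/n\ge c/n$, we obtain (5).

Parts (i) and (ii) rest on two estimates for the motion of the minimum. The idea is as follows. In a time $t$ the particles spread over a length

$$
\ell=\lceil\kappa t^H/4\rceil ,
$$

and the landscape changes by about $\sqrt\ell$. For random walks this is the $t^{1/4}$ law of current fluctuations [16]. A rival valley at distance $r$ lies within $\sqrt\ell$ of the minimum with probability of order $(\ell/r)^{1/2}$, and it can then take over.

To state the estimates, let dist denote distance on the ring, and put $R=\max_{u\le t}\mathrm{dist}(V_u,V_0)$. The first estimate is that, for all $t\ge1$ and $r>0$,

$$
P(R>r)+P\Big(\max_{u\le t}|h_1(u)-h_1(0)|>r\Big)\le C(\ell/r)^{1/2}. \tag{8}
$$

For the second, let $E$ be the event that $\mathrm{dist}(V_u,V_0)\notin(r,4r]$ for all $u\le t$, and that $\mathrm{dist}(V_t,V_0)>4r$. There are constants $t_0,K_0$ such that

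$$
P(E)\ge c(\ell/r)^{1/2}\qquad\text{for } t\ge t_0,\quad K_0\ell\le r\le N/30. \tag{9}
$$

We first deduce the theorem from these. Let $\Phi(t)$ be the probability of at least one burst in $(0,t]$. A burst forces one of the two maxima in (8) to exceed $r/2$. On $E$, the minimum makes a jump of length greater than $3r$, which by (6) is both a local and a global burst. So $\Phi(t)\le Ct^{H/2}r^{-1/2}$ for all $t\ge1$, with a matching lower bound in the range of (9).

The Palm–Khinchin formula [17] states that $\Phi(t)=\rho\int_0^tP(\Delta t>u)\,du$. The integrand is nonincreasing, so for $A>1$

$$
\frac{\Phi(At)-\Phi(t)}{At}\le\rho\,P(\Delta t>t)\le\frac{\Phi(t)}{t}.
$$

For a large constant $A$, the left side is at least $ct^{H/2-1}r^{-1/2}$. Dividing by $\rho$ proves (2).

The upper bound in (3) is contained in (8). On $E$, relation (6) gives $|\delta h_t|>r$ unless $|\xi_1(t)|\ge3r$. The exception has probability at most $C(\ell/r)^2$, so (9) gives the lower bound when $r/\ell$ is large. Finally,

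$$
\langle|\delta h_\tau|^p\rangle=\int_0^Np\,r^{p-1}P(|\delta h_\tau|>r)\,dr .
$$

Using (8) on the whole range, and (3) for $C\tau^H\le r\le N/30$, yields (4).

It remains to prove (8) and (9), and we start by bounding the fluctuations of the landscape. We may assume $M=\lfloor N/\ell\rfloor\ge12$, since otherwise (8) is trivial and the range of (9) is empty for large $K_0$. Cut the ring into $M$ boxes $B_j=(x_{j-1},x_j]$ with lengths between $\ell$ and $2\ell$, and continue them periodically. Put $X_k=S(x_k)-S(x_{k-1})$.

Let $Q$ be the law under which $\eta(1),\dots,\eta(N)$ are independent Poisson(1) variables and the particles carry independent copies of $\xi$. Apart from labels, $P$ is $Q$ conditioned on $S(N)=-1$, an event of probability at least $cN^{-1/2}$.

For $x\in B_j$, count the particles that start in $B_k$ and lie at or to the left of $x$ at time $u$. If $k\le j$, subtract the initial number of particles in $B_k$. Let $D_u^k(x)$ be the result minus its $Q$-mean. Adding up the boxes gives

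$$
F_u(x)-F_0(x_j)=\sum_{k\in\mathbb Z}D^k_u(x)+(u-\lfloor u\rfloor)+\frac{x-x_j}{N}.
$$

Define

$$
Y_k=1+\frac{|X_k|}{\sqrt\ell}+\sup_{j,\ x\in B_j,\ u\le t}(1+|j-k|)^2\,\frac{|D^k_u(x)|}{\sqrt\ell},
\qquad
Z_j=\sum_{k\in\mathbb Z}\frac{Y_k}{(1+|j-k|)^2}.
$$

Then $Y_k$ depends only on the particles starting in $B_k$, and

$$
|F_u(x)-F_0(x_j)|\le\sqrt\ell\,Z_j\qquad(x\in B_j,\ u\le t). \tag{10}
$$

All $Q$-moments of $Y_k$ are bounded uniformly in $k$, $t$ and $N$. To see this, recall that a centred difference of independent Poisson counts of total mean $\mu$ has $L^q$ norm at most $C(\mu^{1/2}+\mu^{1/q})$, for $q\ge2$. A particle contributes to $D_u^k(x)$ only if it travels at least $(|j-k|-1)\ell$. By (1), the relevant mean is at most $\ell$ times any negative power of $1+|j-k|$, up to a constant. Thus

$$
\|D^k_u(x)\|_q\le C\sqrt\ell\,(1+|j-k|)^{-8}.
$$

Next take two distinct points $(u,x)$ and $(u',x')$ with integer times at most $\lceil t\rceil$. We keep $j$ fixed and also allow the position $x_j+1$. The particles counted at only one of the two points have mean number at most

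$$
|x-x'|+\langle|\xi(u)-\xi(u')|\rangle\le C\ell\delta,\qquad \delta=|x-x'|/\ell+(|u-u'|/t)^H .
$$

Since $\ell\delta\ge c$, the increment of $D^k$ has norm at most $C\sqrt{\ell\delta}$. The geometric mean of the two bounds is $C\sqrt\ell\,\delta^{1/4}(1+|j-k|)^{-4}$. Kolmogorov's chaining argument, with $q$ large, then bounds the norm of the maximum over these points by $C\sqrt\ell\,(1+|j-k|)^{-4}$.

At a noninteger time, the count lies between those at $(\lfloor u\rfloor,x)$ and $(\lfloor u\rfloor+1,x+1)$. Their means differ by at most $\min\{1,C\ell(1+|j-k|)^{-8}\}$, so the same bound holds. Summing over $j$ proves the claim about $Y_k$. The same chaining shows that $\xi^*=\max_{u\le t}|\xi(u)|$ satisfies $\|\xi^*\|_q\le C\ell$.

We also need a ballot estimate. Let $\Sigma_1,\dots,\Sigma_d$ be the partial sums of $d\ge3$ of the independent variables $X_k$. For integers $a\ge\sqrt\ell$ and $|v|\le a$,

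$$
Q\big(\min_l\Sigma_l\ge-a,\ \Sigma_d=v\big)\le Ca^2(\ell d)^{-3/2}. \tag{11}
$$

We argue as in [18]. Let $T$ be the first time the sums fall below $-a$. The Poisson law is log-concave, so the mean overshoot at $T$ is at most $C\sqrt\ell$. Optional stopping gives $\langle\Sigma_d+a;\,T>d\rangle\le a+C\sqrt\ell$. By the Harris inequality, the left side is at least

$$
Q(T>d)\,\langle(\Sigma_d+a)^+\rangle\ge c\sqrt{\ell d}\;Q(T>d).
$$

Hence $Q(T>d)\le Ca/\sqrt{\ell d}$, and the same holds for the variables $-X_k$.

On the event in (11), the sums over the first third stay above $-a$, and the reversed sums over the last third stay below $2a$. Given these two parts, the middle third has a prescribed total, which has probability at most $C/\sqrt{\ell d}$. Multiplying the three bounds proves (11).

We now estimate the probability that several boxes compete for the minimum. Put $m_0=\min F_0$ and $\gamma_j=(F_0(x_j)-m_0)/\sqrt\ell$. For a family of two or three boxes, with repetitions allowed, let $Z_*$ be the largest of their $Z_j$. Call the family *tied* if $\gamma_j\le3Z_*$ for each member. If its cyclic spacings, counted in boxes, are $d_i$, with $\sum d_i=M$, then for $K\ge1$

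$$
P(\text{tied},\ Z_*\ge K)\le\frac{C\sqrt M}{K}\prod_i(1+d_i)^{-3/2}. \tag{12}
$$

Indeed, by the definition of $Z_j$, there are a member $j$ and an index $k$ with $Y_k\ge cZ_*(1+|j-k|)^{1/2}$. Let $w$ be the power of two with $w\le Y_k<2w$. Then

$$
w\ge cK,\qquad Z_*\le Cw,\qquad |j-k|\le Cw^2,\qquad |X_k|\le2w\sqrt\ell .
$$

Consider the arc from one member to the next. Because the family is tied, the partial sums of the $X$'s along this arc stay above $-Cw\sqrt\ell$, and their total has modulus at most $Cw\sqrt\ell$. Both facts survive the deletion of $X_k$, with a larger $C$.

Fix $k$ and $w$, and condition under $Q$ on the particles of $B_k$. The remaining $X$'s are independent. Summing (11) over $v$ bounds the probability for each arc by $Cw^3(1+d_i)^{-3/2}$, a bound that is trivial for very short arcs. For the longest arc, the condition $S(N)=-1$ prescribes the total once the others are known. Its factor is therefore $Cw^2\ell^{-1/2}(1+d_i)^{-3/2}$.

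Multiply these factors by $Q(Y_k\ge w)\le Cw^{-11}$, by the $Cw^2$ choices of $k$, and by $C\sqrt N$ for the passage from $Q$ to $P$. The result is at most $Cw^{-1}\sqrt M\prod_i(1+d_i)^{-3/2}$. Summing over powers of two $w\ge cK$ gives (12).

For $r\ge4\ell$, call two boxes *distant* if they contain sites at least $r$ apart. Their spacing in either direction is then at least $r/4\ell$. In any family the largest spacing is at least $M/3$. Its factor $M^{-3/2}$ cancels $\sqrt M$ together with the $M$ choices of the first box. Summing (12) over the other spacings, and using $Z_*\ge1$, gives

$$
P(\text{some tied pair is distant})\le C(\ell/r)^{1/2}, \tag{13}
$$

$$
P\left(\begin{array}{c}\text{some tied triple has } Z_*\ge K \text{ and}\\ \text{one box distant from the other two}\end{array}\right)\le CK^{-1}(\ell/r)^{1/2}, \tag{14}
$$

$$
P(\text{some tied triple is pairwise distant})\le C\ell/r. \tag{15}
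$$

We can now prove (8). Let $V_0\in B_{j_0}$. By (10),

$$
\gamma_{j_0}\le Z_{j_0},\qquad F_u(V_0)\le m_0+2\sqrt\ell\,Z_{j_0}\quad(u\le t). \tag{16}
$$

If $V_u\in B_j$, then $F_u(V_u)\le F_u(V_0)$ and (10) give $\gamma_j\le Z_j+2Z_{j_0}$. The pair $(j_0,j)$ is thus tied, and (13) yields $P(R>r)\le C(\ell/r)^{1/2}$. This bound is trivial for $r<4\ell$. Integrating it gives $\langle R\rangle\le C\sqrt{\ell N}$.

By (6), $|h_1(u)-h_1(0)|\le R+\xi_1^*$ for all $u\le t$, unless $\mathrm{dist}(z_1(0),V_0)\le R+\xi_1^*$. An arc of $L$ sites initially holds at most $L+\max F_0-m_0$ particles. Moreover $\langle\max F_0-m_0\rangle\le C\sqrt N$, by the Dvoretzky–Kiefer–Wolfowitz inequality. Now $R$ is symmetric in the particles, and $\xi_1^*$ is independent of the initial state. Treating the cases $\mathrm{dist}\le2R$ and $\mathrm{dist}\le2\xi_1^*$ separately, the exceptional event has probability at most

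$$
C\big(\langle R\rangle+\langle\xi_1^*\rangle+\sqrt N\big)/N\le C(\ell/N)^{1/2}.
$$

Since only $r\le N$ matters, this completes the proof of (8).

To prove (9), we first produce a rival valley. Let $\mathcal T$ be the event that some site $b$ satisfies

$$
9r\le\mathrm{dist}(b,V_0)\le11r,\qquad F_0(b)\le m_0+\sqrt\ell .
$$

We claim that, in the range of (9),

$$
P(\mathcal T)\ge c(\ell/r)^{1/2}. \tag{17}
$$

Delete the first $g=\lfloor\sqrt\ell\rfloor$ particles, and let $S'$ be the walk of the others. Call $x$ a *record* if $S'(x)<S'(x')$ for all $x'<x$. The walk descends by unit steps and loses $g+1$ per period, so there are $g+1$ records on the ring. The site $V_0$ is a record of $S$, and hence of $S'$. Any record $x\in(V_0,V_0+N)$ satisfies $S(x)-S(V_0)\le g-1$, and so $F_0(x)\le m_0+\sqrt\ell$.

The spacings of the records are the block lengths of circular parking [19]. In the Poisson representation, $0$ is a record exactly when the walk first reaches $-g-1$ at step $N$. The spacings are then successive first passage times, each with law $\pi$. Rotating the ring shows that a cyclically invariant set $\mathcal A$ of spacings, summing to $N$, has probability

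$$
\frac{N}{(g+1)\,Q(S(N)=-g-1)}\sum_{\mathcal A}\prod_{i=0}^g\pi(k_i)\ \ge\ \frac{cN^{3/2}}{g}\sum_{\mathcal A}\prod_{i=0}^g\pi(k_i).
$$

Let $\mathcal A$ require that one spacing lie in $[9r,10r]$, that $g-1$ others sum to at most $r$, and that the last take up the rest of the ring. There are $g(g+1)$ disjoint choices for the two long spacings, whose weights are at least $cr^{-1/2}$ and $cN^{-3/2}$. The condition on the short spacings has probability at least $1-Cg/\sqrt r\ge1/2$, for large $K_0$.

So $\mathcal A$ has probability at least $cg/\sqrt r$. On $\mathcal A$, the records lie in an arc of length at most $11r$, split by a gap of at least $9r$. One of them is $V_0$, and any record across the gap serves as $b$. This proves (17).

It remains to show that the rival valley wins with a fixed positive probability. On $\mathcal T$, choose $b$ by a fixed rule from the initial positions, and let $b\in B_{j_1}$. Let $I$ be the set of particles that start in $B_{j_1}$ and have $\xi^*\le r$.

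Remove from $\mathcal T$ the events in (14) and (15). Remove also the event that $I$ contains less than half of the particles of $B_{j_1}$, which has probability at most $C(\ell/r)^2$ by Markov's inequality. Choose $K$ large, and then $K_0$ large. By (17), what remains has probability at least $P(\mathcal T)/2$.

On the remaining event, $\gamma_{j_1}\le1+Z_{j_1}\le2Z_{j_1}$. Together with (16), this shows that a triple $(j_0,j_1,j)$ is tied exactly when $\gamma_j\le3Z_*$. Let $\mathcal B$ be the set of sites within distance $4r$ of $V_0$. Every box meeting $\mathcal B$ is distant from $B_{j_1}$, so for such a box either $Z_*<K$ or $\gamma_j>3Z_*$. Taking $j=j_0$ gives $Z_{j_0},Z_{j_1}<K$. If the box contains a site of $\mathcal B$ farther than $r$ from $V_0$, the triple is pairwise distant, and $\gamma_j>3Z_*$ must hold.

With (10) and (16), and for $t_0$ large, we obtain four properties:

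- (a) $F_u(x)>F_u(V_0)$ whenever $u\le t$ and $r<\mathrm{dist}(x,V_0)\le4r$.
- (b) $F_t\ge m_0-K\sqrt\ell$ throughout $\mathcal B$.
- (c) $|I|\ge(\ell-K\sqrt\ell)/2\ge\ell/4$.
- (d) $F_t(b)\le m_0+3K\sqrt\ell$.

Let $\mathcal G$ be the σ-field generated by the initial positions, the set $I$, and the trajectories of all particles outside $I$. The particles of $I$ never come near $\mathcal B$, so $\mathcal T$ and properties (a)–(c) are determined by $\mathcal G$. Let $G$ be the event that these hold and that $P(\text{(d)}\mid\mathcal G)\ge1/4$. Then

$$
P(\mathcal T)/2\le P(G)+P(\mathcal T)/4,
$$

so $P(G)\ge P(\mathcal T)/4$.

Given $\mathcal G$, the value $F_t(b)$ is a constant plus $\sum_{i\in I}\mathbf 1\{z_i(t)\le b\}$. The terms are independent, each trajectory being conditioned only on $\xi^*\le r$. These particles start within $2\ell$ of $b$, and by (1) the displacement $\xi(t)$ exceeds $2\ell$ in either direction with probability at least $\kappa$. The conditioning changes probabilities by at most $C(\ell/r)^2$. Each term therefore has mean in $[\kappa/2,1-\kappa/2]$, and on $G$ the sum has variance at least $c\ell$.

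By the Berry–Esseen theorem, its distribution function is within $C/\sqrt\ell$ of a Gaussian one. On $G$ it is at least $1/4$ at the level in (d). The level $m_0-2K\sqrt\ell$ is at most $CK$ standard deviations lower. Hence, for $t_0$ large,

$$
P\big(F_t(b)\le m_0-2K\sqrt\ell\ \big|\ \mathcal G\big)\ge c(K)>0\qquad\text{on } G .
$$

When this happens, (b) forces $V_t\notin\mathcal B$, while (a) keeps $V_u$ out of the range of distances $(r,4r]$ at all times $u\le t$. So $E$ occurs, and (9) follows from (17). The theorem is proved. ∎

In summary, a sandpile with the original toppling rule and with slow, uncorrelated driving passes both tests of [4]. Its waiting time exponent is $7/4$ and its structure function exponents are $\min(p/2,1/4)$. Both laws come from the competition between nearly degenerate minima of a slowly changing landscape. For every drive satisfying (1), they are tied by the relation $\beta=2-\zeta_\infty$.

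The result has limits. The model is mean-field, and we prove nothing about the one-dimensional piles or the shell model simulated in [4]. Its exponents saturate, as in Burgers turbulence [20], instead of forming a strictly concave curve. Global bursts are selected by eroded volume and not by a lower cut on $s$ alone, which would also count the frequent avalanches that topple almost every site and change the heights very little. Within these limits, a power-law WTD and a breakdown of self-similarity, even when observed together, do not rule out SOC.
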